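\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.25cm,right=2.25cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vphi}{\varphi}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ld}{L^2(\Omega)}
\newcommand{\Hu}{H^1(\Omega)}
\newcommand{\Hn}{H^2_{\mathbf n}(\Omega)}
\newcommand{\Cc}{C(\overline\Omega)}
\newcommand{\loc}{\mathrm{loc}}

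\begin{document}

\title[A short proof of stabilization for phase-field equations]
{A short proof of the convergence to equilibrium\\
of weak solutions to phase-field equations\\ with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B40, 35D30, 35K35, 35R09}
\keywords{Cahn--Hilliard equations, Allen--Cahn equation, non-degenerate
mobility, singular potential, \L ojasiewicz inequality, convergence to
equilibrium.}

\begin{abstract}
Grasselli and Poiatti (arXiv:2603.29048) proved that every global weak solution
converges to a single equilibrium for three models with a singular analytic
potential: the Cahn--Hilliard equation with nonlinear diffusion, the conserved
Allen--Cahn equation, and the nonlocal Cahn--Hilliard equation. We give one short
proof for all three. It rests on a gradient inequality valid at every state whose
energy is close to a given level, with no hypothesis on its distance from the
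equilibria or from the pure phases. We derive this inequality from the
finite-dimensional \L ojasiewicz inequality, without studying $\omega$-limit sets
and without De Giorgi's iteration. The proof also gives strong convergence in the
energy space and an algebraic rate in a weaker norm. The two asymptotic separation
results of the same paper are recovered afterwards.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In \cite{GP2}, Grasselli and Poiatti showed that weak solutions to the main
phase-field models with singular potential converge to a single equilibrium, in
two and three dimensions, even when the mobility is only continuous and no
regularization of the solution is known. The purpose of this paper is to give a
simpler proof of their result.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain. The phase variable $\vphi$
takes values in $[-1,1]$ and evolves by one of the mass-conserving laws
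\begin{align}
\partial_t\vphi&=\alpha\Div(m(\vphi)\nabla\mu),\label{CH}\\
\partial_t\vphi&=-\beta(\mu-\overline\mu),\label{AC}
\end{align}
with no-flux boundary conditions. The chemical potential $\mu$ is either local or
nonlocal:
\begin{align}
\mu&=-\gamma\Div(a(\vphi)\nabla\vphi)
+\frac\gamma2a'(\vphi)|\nabla\vphi|^2+f'(\vphi),\label{muloc}\\
\mu&=F'(\vphi)-J\ast\vphi.\label{munl}
\end{align}
Here $\alpha,\beta,\gamma>0$, $f(s)=F(s)-\frac{\theta_0}2s^2$, and $F$ is a convex
function whose derivative blows up at the pure phases $\pm1$. The standard example
is $F(s)=\frac\theta2[(1+s)\ln(1+s)+(1-s)\ln(1-s)]$.

Convergence results of this kind go back to \L ojasiewicz \cite{Loj} and Simon
\cite{Simon}. Their gradient inequality holds near an equilibrium, and for a
singular potential it is used on functions that stay away from $\pm1$. Abels and
Wilke \cite{AW} reached this regime through the smoothing of solutions. Grasselli
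and Poiatti \cite{GP1,GP2} observed that it is enough to reach it at the ``good''
times, when the dissipation is below a threshold (see \cite{GOPW} for an
application to a coupled system). The proof in \cite{GP2} treats each model in
turn. It identifies the $\omega$-limit set by passing to the limit in time
translates, proves that this set is uniformly separated from $\pm1$, and transfers
the separation to the trajectory, by De Giorgi's iteration for the two
second-order models. It then covers the set of ``good equilibrium points'' by
finitely many balls, on which it applies a model-specific \L ojasiewicz--Simon
inequality quoted from \cite{AW}, \cite{CGGS} or \cite{DGG}.

Our strategy is to remove time from the argument. Let $E$ be the free energy and
let $r$ be a suitable Lebesgue norm of $\mu-\overline\mu$. We prove that, for each
$e\in\R$,
\begin{equation}
|E(\vphi)-e|^{1-\vartheta}\le Cr
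\qquad\text{whenever }|E(\vphi)-e|\text{ is small}.\label{intro}
\end{equation}
Since the energy decreases along a solution, \eqref{intro} applies at almost every
large time, and convergence follows by one integration.

A sequence violating \eqref{intro} has $r\to0$, so only small values of $r$
matter. These are handled by two elementary observations.
\begin{itemize}[leftmargin=*]
\item In the local case, a small $r$ by itself keeps $\vphi$ away from $\pm1$. To
see this, one subtracts the solution of a linear Neumann problem and applies the
maximum principle.
\item In the nonlocal case, no separation of $\vphi$ is needed. The function
$v=(F')^{-1}(J\ast\vphi+\overline\mu)$ is separated by construction, and replacing
$\vphi$ by $v$ changes the constrained energy by only $O(r^2)$.
\end{itemize}
In both cases we arrive at a convergent sequence in the domain of an analytic
Lagrangian, where Simon's reduction applies. We include that reduction. Thus,
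beyond textbook analysis, the only result we quote is \L ojasiewicz's inequality
in $\R^N$.

Several ingredients are borrowed. The idea of exploiting the equation for $\mu$ at
a frozen time of controlled dissipation is from \cite{GP1,GP2}. The substitution
that linearizes the nonlinear diffusion is from \cite{SP} (see also \cite{CGGS}),
and Lemma~\ref{mean} is a variant of a well-known estimate of \cite{KNP}. The
passage from $\vphi$ to $v$ resembles one step of the descent method of Gajewski
and Griepentrog \cite{GG}. Earlier \L ojasiewicz--Simon inequalities for nonlocal
energies are in \cite{FIP,GG}, and a general theory for nonsmooth energies is in
\cite{CM}. The final integration and the resulting rate are classical
\cite{FS,HJ}. What we add is the two observations above and their use to obtain
\eqref{intro}.

The paper is organized as follows. Section~\ref{pre} fixes the assumptions and the
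notion of solution. The results are stated in Section~\ref{main} and proved in
Section~\ref{proofs}. The proof of convergence occupies
Sections~\ref{sLS}--\ref{sconv}. Section~\ref{ssep}, on which it does not depend,
treats asymptotic separation.

\section{Preliminaries}\label{pre}

\subsection{Notation and functional setting}
The domain $\Omega\subset\R^d$, $d=2,3$, is bounded and of class $C^2$. We write
$\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $\Ld$,
$\langle\cdot,\cdot\rangle$ for the pairing of $\Hu'$ with $\Hu$, and $\overline v$
for the mean of $v$. Let
$\Hn=\{v\in H^2(\Omega):\partial_{\mathbf n}v=0\text{ on }\partial\Omega\}$.
Recall that $1-\Delta:\Hn\to\Ld$ is an isomorphism, that $H^2(\Omega)$ embeds
compactly in $\Cc$, and that $\Hu\hookrightarrow L^4(\Omega)$. The positive
constants $c,C$ may change from line to line.

\subsection{Main assumptions}
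The hypotheses are those of \cite{GP2}.
\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=*]
\item\label{A1} $m\in C([-1,1])$ and $m\ge m_*>0$.
\item\label{A2} $a\in C^2([-1,1])$ and $a\ge a_*>0$.
\item\label{A3} $F\in C([-1,1])\cap C^2(-1,1)$, $F(0)=F'(0)=0$,
$F''\ge\theta>0$, and $F'(s)\to\pm\infty$ as $s\to\pm1$. Moreover
$f(s)=F(s)-\frac{\theta_0}2s^2$ with $\theta_0>0$.
\item\label{A4} $J\in W^{1,1}_\loc(\R^d)$ is even.
\item\label{A5} $F$ and $a$ are real analytic in $(-1,1)$.
\end{enumerate}
Assumptions \ref{A1}--\ref{A4} are always in force, and \ref{A5} is mentioned when
needed. By \ref{A3}, $F\ge0$, and $g:=(F')^{-1}:\R\to(-1,1)$ is of class $C^1$ with
$0<g'\le1/\theta$.

Set $Kv(x)=(J\ast v)(x)=\int_\Omega J(x-y)v(y)\,\mathrm dy$. The operator $K$ is
symmetric on $\Ld$. By Young's inequality it is bounded from $\Ld$ to $\Hu$ and
from $L^\infty(\Omega)$ to $W^{1,\infty}(\Omega)$. Sobolev's embedding gives
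$J\in L^{3/2}_\loc(\R^d)$. Hence, by H\"older's inequality, continuity of
translations in $L^{3/2}$, and the Arzel\`a--Ascoli theorem,
\begin{equation}
K:L^3(\Omega)\to\Cc\quad\text{is bounded and compact}.\label{K}
\end{equation}

\subsection{Global weak solutions}
The energy space and the energy are
\begin{align*}
V&=\Hu,& E(v)&=\int_\Omega\Big(\frac\gamma2a(v)|\nabla v|^2+f(v)\Big)\dx
&&\text{in the local case \eqref{muloc}},\\
V&=\Ld,& E(v)&=\int_\Omega F(v)\dx-\frac12(Kv,v)
&&\text{in the nonlocal case \eqref{munl}}.
\end{align*}
On $\{v\in V:|v|\le1\}$ the energy is bounded below and, by dominated convergence,
continuous. Its sublevel sets are bounded in $V$.

Fix $\vphi_0\in V$ with $|\vphi_0|\le1$ and $k:=\overline{\vphi_0}\in(-1,1)$. A
\emph{global weak solution} is a pair $(\vphi,\mu)$ with
$\vphi\in C([0,\infty);V)$, $\vphi(0)=\vphi_0$ and $|\vphi|<1$ a.e., which has the
following further properties. All time-dependent spaces are over $[0,\infty)$.

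\smallskip
\textbf{Case (CH): Cahn--Hilliard equation with nonlinear diffusion.}
We require $\vphi\in L^2_\loc(\Hn)\cap H^1_\loc(\Hu')$ and
$\mu\in L^2_\loc(\Hu)$. Equation \eqref{muloc} holds a.e., and
\begin{equation}
\langle\partial_t\vphi,\zeta\rangle+\alpha(m(\vphi)\nabla\mu,\nabla\zeta)=0
\qquad\forall\,\zeta\in\Hu,\ \text{for a.a. }t.\label{weak}
\end{equation}

\textbf{Case (AC): conserved Allen--Cahn equation.}
Here $a\equiv1$, $\vphi\in L^2_\loc(\Hn)\cap H^1_\loc(\Ld)$ and
$\mu\in L^2_\loc(\Ld)$. Equations \eqref{AC} and \eqref{muloc} hold a.e.

\smallskip
\textbf{Case (NL): nonlocal Cahn--Hilliard equation.}
We require $\vphi\in L^2_\loc(\Hu)\cap H^1_\loc(\Hu')$ and
$\mu\in L^2_\loc(\Hu)$. Equation \eqref{munl} holds a.e., and \eqref{weak} holds.

\smallskip
Put $D=\norm{\nabla\mu}$ and $c_0=\alpha m_*$ in cases (CH) and (NL), and
$D=\norm{\mu-\overline\mu}$ and $c_0=\beta$ in case (AC). In all cases we require,
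for every $t$ and a.a.\ $s\in[0,t]$,
\begin{equation}
E(\vphi(t))+c_0\int_s^tD^2\dtau\le E(\vphi(s)).\label{EI}
\end{equation}
By continuity, \eqref{EI} then holds for all $0\le s\le t$. In particular
$D\in L^2(0,\infty)$ and $\vphi$ is bounded in $V$. The evolution equation gives
\begin{equation}
\overline{\vphi(t)}=k,\qquad
\norm{\partial_t\vphi(t)}_{\Hu'}\le CD(t)\quad\text{for a.a. }t.\label{speed}
\end{equation}
This class contains all the solutions considered in
\cite[Theorems 2.2--2.4]{GP2}, where references for their existence are given.

\begin{remark}\label{misprint}
The nonlocal energy printed in \cite[Theorem 2.4]{GP2} differs from ours by
$\frac12\int_\Omega(K1)v^2\dx$. Ours is the one whose first variation is
\eqref{munl}. No solution is lost by this choice, because in case (NL) inequality
\eqref{EI} follows from the other requirements (see Appendix~\ref{app}).
\end{remark}

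\section{Main results}\label{main}

\subsection{A gradient inequality at a fixed energy level}
We first name the time-independent objects to which the inequality applies.

\begin{definition}
A \emph{state} is a pair $(\vphi,\mu)$ of functions on $\Omega$ such that
$|\vphi|<1$ a.e., $\overline\vphi=k$, $E(\vphi)\le E(\vphi_0)$, and
\begin{itemize}
\item in the local case, $\vphi\in\Hn$, $\mu\in\Ld$, and \eqref{muloc} holds;
\item in the nonlocal case, $\mu\in L^3(\Omega)$ and \eqref{munl} holds.
\end{itemize}
Its \emph{residual} is $r=\norm{\mu-\overline\mu}_{L^p(\Omega)}$, with $p=2$ in the
local case and $p=3$ in the nonlocal case. An \emph{equilibrium} is a function with
mean $k$ that belongs to $\Hn$ and solves \eqref{muloc}, or belongs to $\Hu$ and
solves \eqref{munl}, with a constant $\mu$.
\end{definition}

For a global weak solution, the Poincar\'e--Sobolev inequality shows that
\begin{equation}
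(\vphi(t),\mu(t))\text{ is a state with residual }r(t)\le CD(t),
\quad\text{for a.a. }t.\label{state}
\end{equation}
The following is the key result (see Section~\ref{sglobal} for the proof).

\begin{proposition}\label{global}
Assume \ref{A5} and let $e\in\R$. There is an integer $j\ge3$ such that every state
with $|E(\vphi)-e|\le1/j$ satisfies
\[
|E(\vphi)-e|^{1-1/j}\le j\,r .
\]
\end{proposition}

\subsection{Convergence to a single equilibrium}
In Section~\ref{sconv} we deduce the main theorem.

\begin{theorem}\label{conv}
Assume \ref{A1}--\ref{A5}, and let $(\vphi,\mu)$ be a global weak solution in any
of the cases \textup{(CH)}, \textup{(AC)}, \textup{(NL)}. There is an equilibrium
$\vphi_\infty\in\Cc$ with $\max|\vphi_\infty|<1$ such that
\[
\lim_{t\to\infty}\norm{\vphi(t)-\vphi_\infty}_V=0 .
\]
Moreover, $\norm{\vphi(t)-\vphi_\infty}_{\Hu'}\le C(1+t)^{-\kappa}$ for some
$C,\kappa>0$ and all $t\ge0$.
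\end{theorem}

\begin{remark}
This contains the three convergence theorems of \cite{GP2} (Theorems 3.8, 3.15 and
3.25 there). They assert convergence in $H^s(\Omega)$, $s<1$, for (CH) and (AC),
and in $H^s(\Omega)'$, $s>0$, for (NL). The endpoint $s=1$ is noted there for (AC)
only. For (CH), the lemmas used in \cite{GP2} require a $C^3$ boundary, which is
not needed here.
\end{remark}

\subsection{Asymptotic strict separation}
For completeness we also recover the separation statements of
\cite[Lemma 3.11 and Theorem 3.24]{GP2}, which do not require analyticity (see
Section~\ref{ssep}).

\begin{theorem}\label{sep}
Assume \ref{A1}--\ref{A4}. For every global weak solution in case \textup{(AC)} or
\textup{(NL)} there are $\delta,T>0$ such that
$\norm{\vphi(t)}_{L^\infty(\Omega)}\le1-\delta$ for all $t\ge T$.
\end{theorem}

\section{Proofs of the main results}\label{proofs}

\subsection{The Lagrangian and its \L ojasiewicz--Simon inequality}\label{sLS}
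In the local case let $A(s)=\int_0^s\sqrt{\gamma a(\tau)}\dtau$ and set
\[
I=(A(-1),A(1)),\quad B=A^{-1},\quad W=f\circ B,\quad Q=-\Delta,\quad
X=\Hn\times\R,\quad Y=\Ld\times\R.
\]
If $\vphi\in\Hn$ and $|\vphi|\le1$, then $u=A(\vphi)\in\Hn$,
$|\nabla u|^2=\gamma a(\vphi)|\nabla\vphi|^2$, and
$A'(\vphi)\Delta u=\gamma a(\vphi)\Delta\vphi+\frac\gamma2a'(\vphi)|\nabla\vphi|^2$.
So \eqref{muloc} is equivalent to
\begin{equation}
-\Delta u+W'(u)=\mu B'(u).\label{semilinear}
\end{equation}
In the nonlocal case set
\[
I=(-1,1),\quad B=\mathrm{id},\quad W=F,\quad Q=-K,\quad X=Y=\Cc\times\R.
\]
In both cases, on the open set
$U=\{(u,\lambda)\in X:u(\overline\Omega)\subset I\}$, define
\begin{align*}
L(u,\lambda)&=E(B(u))-\lambda\int_\Omega(B(u)-k)\dx
=\frac12(Qu,u)+\int_\Omega\big[W(u)-\lambda(B(u)-k)\big]\dx,\\
G(u,\lambda)&=\Big(Qu+W'(u)-\lambda B'(u),\ \int_\Omega(k-B(u))\dx\Big)\in Y.
\end{align*}
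Then $L'(z)h=(G(z),h)_Z$, where $Z=\Ld\times\R$. If $G(u,\lambda)=0$, then $B(u)$
is an equilibrium and $L(u,\lambda)=E(B(u))$. In the nonlocal case the required
$H^1$ regularity follows from $u=g(Ku+\lambda)$.

We quote \emph{\L ojasiewicz's inequality} \cite{Loj}: if $\Gamma$ is real analytic
near $0\in\R^N$, there are $\vartheta\in(0,\frac12]$ and $C>0$ such that
$|\Gamma(\xi)-\Gamma(0)|^{1-\vartheta}\le C|\nabla\Gamma(\xi)|$ for $\xi$ near $0$.
The next lemma follows from it by Simon's reduction \cite{Simon} (cf.\
\cite{Chill,FM}).

\begin{lemma}\label{LS}
Assume \ref{A5} and let $G(z_*)=0$. There are $\vartheta\in(0,\frac12]$ and $C>0$
such that $|L(z)-L(z_*)|^{1-\vartheta}\le C\norm{G(z)}_Y$ for all $z$ near $z_*$ in
$X$.
\end{lemma}

\begin{proof}
The functions $W$ and $B$ are analytic in $I$, so their $n$-th derivatives are
bounded by $C^{n+1}n!$ on compact subsets of $I$. Since
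$X\hookrightarrow\Cc\times\R$, the maps $L$ and $G$ are analytic on $U$. Write
$z_*=(u_*,\lambda_*)$. The operator $S=G'(z_*):X\to Y$ is a compact perturbation of
an isomorphism, namely of $(h,\nu)\mapsto(h-\Delta h,\nu)$ in the local case and,
by \eqref{K}, of $(h,\nu)\mapsto(F''(u_*)h,\nu)$ in the nonlocal case. Thus $S$ is
Fredholm of index zero. Being a Hessian, it is symmetric for $(\cdot,\cdot)_Z$.

Translate so that $z_*=0$ and $L(0)=0$. Let $P$ be the $Z$-orthogonal projection
onto the finite-dimensional space $N=\ker S$. The range of $S$ is orthogonal to
$N$, so $S+P$ is injective, hence an isomorphism. By the analytic inverse function
theorem \cite[Chapter 4]{BT}, $G+P$ has an analytic local inverse $\Psi$ on a ball
of $Y$ centered at $0$. Shrinking the ball, we may assume that $\Psi$ and
$G\circ\Psi$ are Lipschitz. Let $\Gamma=L\circ\Psi$.

For $z$ near $0$ and $\tau\in[0,1]$ put $y_\tau=Pz+\tau G(z)$. Since $\Psi(y_1)=z$
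and $\norm{y_\tau-y_1}_Y\le\norm{G(z)}_Y$, we have
\[
\norm{\Gamma'(y_\tau)}_{Y'}\le C\norm{G(\Psi(y_\tau))}_Y\le C\norm{G(z)}_Y .
\]
Integrating in $\tau$ gives $|L(z)-\Gamma(Pz)|\le C\norm{G(z)}_Y^2$. Taking
$\tau=0$ and applying \L ojasiewicz's inequality to $\Gamma|_N$ gives
$|\Gamma(Pz)|^{1-\vartheta}\le C\norm{G(z)}_Y$, which is trivial if $N=\{0\}$. As
$2(1-\vartheta)\ge1$, the two bounds prove the lemma.
\end{proof}

\subsection{States with small residual}\label{ssmall}
The three lemmas of this subsection do not use \ref{A5}.

\begin{lemma}\label{mean}
There is $\Lambda>0$ such that every state satisfies
$|\overline\mu|\le\Lambda(1+r)$.
\end{lemma}

\begin{proof}
Let $\sigma=\pm1$. By convexity, $F'(\vphi)(\sigma-\vphi)\le F(\sigma)$. Also
$(\mu-F'(\vphi),\sigma-\vphi)\le C$. Indeed, this quantity equals
$-(K\vphi,\sigma-\vphi)$ in the nonlocal case. In the local case it equals
\[
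\gamma\int_\Omega\Big(\frac{a'(\vphi)}2(\sigma-\vphi)-a(\vphi)\Big)|\nabla\vphi|^2\dx
-\theta_0(\vphi,\sigma-\vphi),
\]
and $\norm{\nabla\vphi}$ is bounded because $E(\vphi)\le E(\vphi_0)$. Therefore
\[
(\sigma-k)|\Omega|\,\overline\mu
=(\mu,\sigma-\vphi)-(\mu-\overline\mu,\sigma-\vphi)\le C(1+r).
\]
Since $|k|<1$, the two choices of $\sigma$ bound $\overline\mu$ from both sides.
\end{proof}

\begin{lemma}\label{maxp}
In the local case there are $r_0,\delta>0$ such that every state with $r\le r_0$
satisfies $|\vphi|\le1-2\delta$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $r\le1$, $u=A(\vphi)$ and $\lambda=\overline\mu$. Write \eqref{semilinear} as
\begin{equation}
-\Delta u+q_\lambda(u)=h,\qquad q_\lambda:=(f'\circ B-\lambda)B',\qquad
h:=(\mu-\lambda)B'(u).\label{q}
\end{equation}
The function $B'$ lies between two positive constants, and $|\lambda|\le2\Lambda$.
Hence $\norm h\le Cr$, and there are $s_-<s_+$ in $I$, independent of the state,
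such that $q_\lambda\ge1$ to the right of $s_+$ and $q_\lambda\le-1$ to the left of
$s_-$.

Let $w\in\Hn$ solve $w-\Delta w=h$. Then
$\varepsilon:=\norm w_{L^\infty(\Omega)}\le Cr$ and
$-\Delta(u-w)=w-q_\lambda(u)$. Test this equation with
$\zeta=(u-w-s_+-\varepsilon)^+$. Where $\zeta>0$ we have $u>s_+$, so
\[
0\le\norm{\nabla\zeta}^2=(w-q_\lambda(u),\zeta)
\le(\varepsilon-1)\int_\Omega\zeta\dx .
\]
If $\varepsilon<1$, this forces $\zeta=0$, whence $u\le s_++2\varepsilon$. In the
same way $u\ge s_--2\varepsilon$. For small $r_0$, these bounds confine $u$ to a
fixed compact subset of $I$.
\end{proof}

\begin{lemma}\label{PS}
Let $(\vphi_n,\mu_n)$ be states with residuals $r_n\to0$. Along a subsequence, there
are points $z_n=(u_n,\lambda_n)\in U$ that converge in $X$ to some
$z_*=(u_*,\lambda_*)\in U$ and satisfy
\begin{equation}
\norm{\vphi_n-B(u_n)}+\norm{G(z_n)}_Y\le Cr_n,\qquad
|E(\vphi_n)-L(z_n)|\le Cr_n^2.\label{approx}
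\end{equation}
In particular $G(z_*)=0$, $\vphi_n\to B(u_*)$ in $\Ld$, and
$E(\vphi_n)\to L(z_*)=E(B(u_*))$.
\end{lemma}

\begin{proof}
Take $\lambda_n=\overline{\mu_n}$. By Lemma~\ref{mean} we may assume
$\lambda_n\to\lambda_*$.

\emph{Local case.} Take $u_n=A(\vphi_n)$. By Lemma~\ref{maxp}, for large $n$ these
functions take values in a fixed compact subset of $I$. We have $B(u_n)=\vphi_n$,
$L(z_n)=E(\vphi_n)$ and $G(z_n)=(h_n,0)$, with $h_n$ as in \eqref{q}. This gives
\eqref{approx}. The right-hand side of
\[
u_n-\Delta u_n=u_n-q_{\lambda_n}(u_n)+h_n
\]
is bounded in $\Ld$. So $u_n$ is bounded in $H^2(\Omega)$, and a subsequence
converges uniformly. The right-hand side then converges in $\Ld$, and therefore
$u_n$ converges in $\Hn$.

\emph{Nonlocal case.} Take $u_n=g(K\vphi_n+\lambda_n)$. By \eqref{K}, a subsequence
of $K\vphi_n+\lambda_n$ converges in $\Cc$. Hence $u_n$ converges uniformly to a
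continuous function with values in $(-1,1)$. To check \eqref{approx}, drop the
index $n$ and put $\xi=\vphi-u$. Since $F'(\vphi)-F'(u)=\mu-\lambda$, we have
$|\xi|\le|\mu-\lambda|/\theta$ pointwise, so
$\norm\xi_{L^3(\Omega)}\le r/\theta$. From $F'(u)=K\vphi+\lambda$ and
$\overline\vphi=k$ we compute
\begin{align*}
G(u,\lambda)&=\Big(K\xi,\int_\Omega\xi\dx\Big),\\
E(\vphi)-L(u,\lambda)
&=\int_\Omega\big[F(\vphi)-F(u)-F'(u)\xi\big]\dx+\frac12(K\xi,\xi).
\end{align*}
The first line and \eqref{K} give $\norm{G(u,\lambda)}_Y\le Cr$. By convexity, the
integrand in the second line lies between $0$ and
$(F'(\vphi)-F'(u))\xi=(\mu-\lambda)\xi$. Thus
$|E(\vphi)-L(u,\lambda)|\le Cr^2$.
\end{proof}

\subsection{Proof of Proposition \ref{global}}\label{sglobal}
If the statement fails, then for every $n\ge3$ there is a state with
\[
\epsilon_n:=|E(\vphi_n)-e|\le1/n\qquad\text{and}\qquad nr_n<\epsilon_n^{1-1/n}.
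\]
Then $r_n\to0$, and Lemma~\ref{PS} gives, along a subsequence, $z_n\to z_*$ with
$G(z_*)=0$ and $L(z_*)=e$. By Lemma~\ref{LS} and \eqref{approx}, for large $n$,
\[
\epsilon_n\le|L(z_n)-e|+Cr_n^2\le Cr_n^{1/(1-\vartheta)} .
\]
Hence $nr_n<\epsilon_n^{1-1/n}\le\epsilon_n^{1-\vartheta}\le Cr_n$ for all large $n$
in the subsequence, which is impossible.\qed

\subsection{Proof of Theorem \ref{conv}}\label{sconv}
By \eqref{EI}, $E(\vphi(t))$ decreases to a limit $e$, and
$R(t):=\int_t^\infty D^2\dtau$ satisfies $c_0R(t)\le E(\vphi(t))-e$. Take $j$ from
Proposition~\ref{global} and put $\vartheta=1/j$. In view of \eqref{state}, there
is $T$ such that
\begin{equation}
R(t)^{1-\vartheta}\le CD(t)\qquad\text{for a.a. }t\ge T.\label{RD}
\end{equation}
As long as $R>0$, this yields
$-(R^\vartheta)'=\vartheta R^{\vartheta-1}D^2\ge cD$. Once $R$ vanishes, so does
$D$. Therefore $\int_t^\infty D\dtau\le CR(t)^\vartheta$ for $t\ge T$. By
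\eqref{speed}, $\vphi(t)$ has a limit $\vphi_\infty$ in $\Hu'$, and
$\norm{\vphi(t)-\vphi_\infty}_{\Hu'}\le CR(t)^\vartheta$. Inequality \eqref{RD}
also yields $(R^{2\vartheta-1})'\ge c$ as long as $R>0$, which gives the rate with
$\kappa=\vartheta/(1-2\vartheta)$.

Since $D\in L^2(0,\infty)$, there are times $t_n\to\infty$ at which \eqref{state}
holds and $r(t_n)\to0$. Lemma~\ref{PS} shows that $\vphi_\infty=B(u_*)$. So
$\vphi_\infty$ is a continuous equilibrium with $\max|\vphi_\infty|<1$ and
$E(\vphi_\infty)=e$.

It remains to improve the topology. We know that
$\vphi(t)\rightharpoonup\vphi_\infty$ in $V$ and $E(\vphi(t))\to E(\vphi_\infty)$.
In the local case $\vphi(t)\to\vphi_\infty$ in $\Ld$, so the potential part of the
energy converges. Thus $A(\vphi(t))\rightharpoonup A(\vphi_\infty)$ in $\Hu$ with
convergence of the norms, and hence strongly. Composing with $B$ gives
$\vphi(t)\to\vphi_\infty$ in $\Hu$. In the nonlocal case $K$ is compact on $\Ld$,
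so the quadratic part of the energy converges. Then $\int_\Omega F(\vphi(t))\dx$
converges to $\int_\Omega F(\vphi_\infty)\dx$, and
\[
\frac\theta2\norm{\vphi(t)-\vphi_\infty}^2
\le\int_\Omega\big[F(\vphi(t))-F(\vphi_\infty)
-F'(\vphi_\infty)(\vphi(t)-\vphi_\infty)\big]\dx\to0 .
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{sep}}\label{ssep}
By \eqref{state}, $r\in L^2(0,\infty)$. We prove the upper bound on $\vphi$. The
lower bound is obtained in the same way.

\subsubsection{The conserved Allen--Cahn equation}
Take $r_0,\delta$ from Lemma~\ref{maxp}, and decrease $\delta$ so that
$f'\ge\Lambda$ on $[1-2\delta,1)$. Let $s$ be a time at which \eqref{state} holds
and $r(s)\le r_0$. For $t\ge s$ set
\[
y(t)=1-2\delta+\beta\Lambda\int_s^tr\dtau,\qquad\zeta=(\vphi-y)^+ .
\]
Then $\zeta(s)=0$. Testing \eqref{AC} with $\zeta$ and using Lemma~\ref{mean}, we
get
\[
\frac12\ddt\norm\zeta^2+\beta\gamma\norm{\nabla\zeta}^2
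=\beta\big(\overline\mu-\Lambda r-f'(\vphi),\zeta\big)\le0 .
\]
So $\vphi(t)\le y(t)$ for all $t\ge s$. For every large $t$ we have
$\int_{t-1}^tr\dtau<\min\{r_0,\delta/(\beta\Lambda)\}$. We can then choose
$s\in(t-1,t)$, and obtain $\vphi(t)\le1-\delta$.

\subsubsection{The nonlocal Cahn--Hilliard equation}
Here we do use De Giorgi's iteration, as in \cite{P,GP2}, but the initial smallness
comes directly from Chebyshev's inequality. If $r\le1$, then \eqref{munl} and
Lemma~\ref{mean} give $F'(\vphi)\le|\mu-\overline\mu|+C_1$. Choose
$\delta\in(0,\frac12)$ with $F'(1-2\delta)\ge C_1+1$. The measure of
$\{\vphi>1-2\delta\}$ is at most $r^3$ if $r\le1$, and at most $|\Omega|r^2$
otherwise. It is therefore integrable over $t\in(0,\infty)$. Set
\[
\ell_n=1-\delta-2^{-n}\delta,\quad t_n=T+1-2^{-n},\quad
\zeta_n=(\vphi-\ell_n)^+,\quad
y_n=\int_{t_n}^\infty|\{\vphi(t)>\ell_n\}|\dt .
\]
Then $y_0\to0$ as $T\to\infty$. The constants below do not depend on $n$ or $T$.

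The chain rule for $\vphi=g(\mu+K\vphi)$ gives
$\nabla\mu=F''(\vphi)\nabla\vphi-\nabla K\vphi$, and $\nabla K\vphi$ is bounded.
Testing \eqref{weak} with $\zeta_n$ (see Lemma~\ref{chain}) and using Young's
inequality, we find
\[
\ddt\norm{\zeta_n}^2+c\norm{\nabla\zeta_n}^2\le C|\{\vphi>\ell_n\}| .
\]
Since $\norm{\zeta_n}^2\le|\{\vphi>\ell_n\}|$, there is $s\in(t_n,t_{n+1})$ with
$\norm{\zeta_n(s)}^2\le2^{n+1}y_n$. Integration from $s$ yields
\[
\sup_{t\ge t_{n+1}}\norm{\zeta_n}^2
+\int_{t_{n+1}}^\infty\norm{\zeta_n}_{\Hu}^2\dt\le C2^ny_n .
\]
On $\{\vphi>\ell_{n+1}\}$ we have $\zeta_n\ge2^{-n-1}\delta$. Hence
\[
(2^{-n-1}\delta)^3y_{n+1}\le\int_{t_{n+1}}^\infty\!\int_\Omega\zeta_n^3\dx\dt
\le\int_{t_{n+1}}^\infty\norm{\zeta_n}\,\norm{\zeta_n}_{L^4(\Omega)}^2\dt
\le C(2^ny_n)^{3/2},
\]
that is, $y_{n+1}\le C_2\,2^{9n/2}y_n^{3/2}$. Take $T$ so large that
$C_2\,y_0^{1/2}\le2^{-9}$. By induction $y_n\le2^{-9n}y_0\to0$. Thus
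$\vphi(t)\le1-\delta$ for a.a.\ $t\ge T+1$, and for all such $t$ by continuity in
$\Ld$.\qed

\section{Conclusions and future developments}
\noindent
The convergence theorems of \cite{GP2} follow from a property of the energy alone,
Proposition~\ref{global}. The evolution enters only through \eqref{EI},
\eqref{speed} and \eqref{state}. Theorem~\ref{conv} therefore holds for any
continuous curve in $V$ with these three properties, whatever the dissipation
mechanism. It would be natural to combine Proposition~\ref{global} with a kinetic
energy and treat the hydrodynamic systems discussed in \cite{GP1,GP2}. We have not
done so here.

\appendix
\section{A technical lemma}\label{app}
The following standard chain rule is used only in Remark~\ref{misprint} and
Section~\ref{ssep}.

\begin{lemma}\label{chain}
Let $\vphi\in C([0,\infty);\Ld)\cap H^1_\loc(\Hu')$ with $|\vphi|<1$ a.e. Let
$\Phi\in C([-1,1])\cap C^1(-1,1)$ be convex, with
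$\Phi'(\vphi)\in L^2_\loc(\Hu)$. Then, for all $0\le s\le t$,
\[
\int_\Omega\big[\Phi(\vphi(t))-\Phi(\vphi(s))\big]\dx
=\int_s^t\langle\partial_t\vphi,\Phi'(\vphi)\rangle\dtau .
\]
\end{lemma}

\begin{proof}
Let $h>0$ and $\vphi_h=\vphi(\cdot+h)$. By convexity, at almost every time,
\[
(\vphi_h-\vphi,\Phi'(\vphi))\le\int_\Omega[\Phi(\vphi_h)-\Phi(\vphi)]\dx
\le(\vphi_h-\vphi,\Phi'(\vphi_h)).
\]
Divide by $h$, integrate over $(s,t)$, and let $h\to0$. The difference quotients
converge to $\partial_t\vphi$ in $L^2(s,t;\Hu')$, the functions $\Phi'(\vphi_h)$
converge to $\Phi'(\vphi)$ in $L^2(s,t;\Hu)$, and $\int_\Omega\Phi(\vphi)\dx$ is
continuous in time.
\end{proof}

In case (NL) the lemma applies to $\Phi=F$, because $F'(\vphi)=\mu+K\vphi$. The
same limit in the identity
$(K\vphi_h,\vphi_h)-(K\vphi,\vphi)=(\vphi_h-\vphi,K\vphi_h+K\vphi)$ handles the
quadratic part of $E$. Together with \eqref{weak}, this gives
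\[
E(\vphi(t))-E(\vphi(s))=\int_s^t\langle\partial_t\vphi,\mu\rangle\dtau
=-\alpha\int_s^t\!\int_\Omega m(\vphi)|\nabla\mu|^2\dx\dtau,
\]
which implies \eqref{EI}.

\end{document}
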